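\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\G}{\mathcal{G}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Diffusion Approximation and the Sharp Constant\\ in the Ordinal $k$-Secretary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In the $k$-secretary problem weighted items arrive in random order and at most $k$ of them can be selected online. Kleinberg \cite{K} proved that the best competitive ratio is $1-\Theta(k^{-1/2})$. We find the sharp constant, and the next term, for strategies based on comparisons: the optimal ratio is $1-j_0/\sqrt{2\pi k}+c_*/k+o(1/k)$, where $j_0$ is the first zero of the Bessel function $J_0$ and $c_*$ is an explicit integral. A linear feedback rule attains the sharp constant, and all strategies that attain it share one Gaussian diffusion limit. We also show that the ratio is at least $1-1.21/\sqrt k$ for every $k$, and that seeing the numerical weights strictly improves the constant.
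\end{abstract}

\section{Introduction}

Suppose a known number $n$ of items with unknown nonnegative weights are presented in uniformly random order. Each item is selected or rejected on arrival, and at most $k$ selections are allowed. A strategy has {\it competitive ratio} $\rho$ if, whatever the weights, the expected weight selected is at least $\rho$ times the sum of the $k$ largest weights. It is {\it ordinal} if it only uses comparisons between the items seen so far. Let $\rho_k$ be the best ratio that ordinal strategies can guarantee for all $n$. The classical secretary problem is the case $\rho_1=1/e$.

Kleinberg \cite{K} introduced the problem for general $k$. He gave an ordinal strategy with ratio $1-5/\sqrt k$ and showed that a loss of order $k^{-1/2}$ cannot be avoided. Buchbinder, Jain and Singh \cite{BJS} observed that the ordinal problem amounts to maximising the expected number of selections among the $k$ best items, and wrote this as a linear program. Thus $\rho_k=v_k/k$, where $v_k$ is the limit of the maximal expected number as $n\to\infty$. Chan, Chen and Jiang \cite{CC,CCJ} described the optimal strategy by $k^2$ recursively defined thresholds and computed $\rho_2=0.4886\ldots$ Albers and Ladewig \cite{AL} pointed out that this description had not yielded the ratio for general $k$, and analysed a simpler rule, whose ratio is $0.75$ for $k=100$. For the stronger requirement that each of the $k$ best be selected with high probability, the order of the loss was recently shown to be $\sqrt{(\log k)/k}$ \cite{ABH}. For $\rho_k$ itself, to our knowledge, even the convergence of $\sqrt k\,(1-\rho_k)$ has not been established.

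Our main result (Theorem \ref{main}) is the expansion
\begin{equation}\label{exp}
\rho_k=1-\frac{j_0}{\sqrt{2\pi k}}+\frac{c_*}{k}+o\left(\frac1k\right),\qquad k\to\infty .
\end{equation}
Here $j_0=2.4048\ldots$ is the first positive zero of $J_0$, so $j_0/\sqrt{2\pi}=0.959\ldots$ With $\Pi_\lambda$ denoting a Poisson variable of mean $\lambda$,
\begin{equation}\label{cstar}
c_*:=\int_0^\infty\left(\sqrt{\frac{\lambda}{2\pi}}-\kappa(\lambda)\right)\frac{{\rm d}\lambda}{\lambda},\qquad
\kappa(\lambda):=\frac12\min_{r\in\mathbb Z}\E|\Pi_\lambda-r| .
\end{equation}
Numerically $c_*\approx0.37$. We complement (\ref{exp}) with the bound $\rho_k\ge 1-j_0/(2\sqrt k)$, valid for all $k$ (Theorem \ref{allk}). For $k=100$ it exceeds $0.879$.

The restriction to ordinal strategies matters. For $k=2$ it is known that access to the weights gives a better ratio \cite{CCJ}. Knowing the exact ordinal constant, we can show that for large $k$ the advantage is of order $k^{-1/2}$ (Theorem \ref{cardinal}). We do not determine the sharp constant for strategies that see the weights.

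The approach comes from the work of Gnedin and Seksenbayev \cite{GS} on online increasing subsequences. They centre the selection process deterministically, so that the feedback survives as a drift, and read off a Gaussian limit from the generator. Near the endpoint where the coefficients blow up, they squeeze the process between a majorant and a minorant. Here the same plan meets two new difficulties. Errors in estimating the $k$th best item cost as much as fluctuations of the number selected, so the drift is itself the solution of a control problem. Also, both endpoints are singular, and the left one produces $c_*$. The control problem turns out to be solvable in closed form. To justify the limit we compare the optimality equation with approximate solutions, as is done for increasing subsequences in \cite{GS1}.

\vskip0.2cm
{\it Notation.} We write $\varphi,\Phi$ for the standard normal density and distribution function, and put
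$$\Psi(z):=\varphi(z)+z\Phi(z),\qquad g(z):=z\varphi(z).$$
Thus $\Psi(z)=\E(z+\xi)_+$ for standard normal $\xi$, and $\Psi'=\Phi$. The variable $N_t$ is binomial with parameters $k,t$, and
$$\sigma=\sigma(t):=\sqrt{kt(1-t)},\qquad \alpha=\alpha(t):=\sqrt{(1-t)/t},$$
so that $\sigma/t=\sqrt k\,\alpha$. Letters $c,C$ stand for positive absolute constants, and $\tO$ hides a fixed power of $\log k$.

\section{Selection strategies}

We use the infinite model of Gianini and Samuels \cite{GiS}. Items $i=1,2,\dots$, numbered from the best, arrive at independent times uniformly distributed on $[0,1]$. The observer sees the arrival times and the relative order of the items that have arrived.

Any strategy in this model can be run with $n$ items: give them $n$ sorted uniform times and add fictitious worse items of weight zero. Conversely, as $n\to\infty$ the maximal expected number of selections among the $k$ best converges to the value of a strategy in the infinite model (\cite{CC}, Theorem 1.1 and Section 2). So $v_k$ is the optimal value of the infinite model.

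The information available before time $t$ is the list of past arrival times, ordered by merit. This is an i.i.d.\ uniform sequence on $[0,t]$, independent of the set of items that have arrived. Conditioning on the arrival of item $i$ at time $t$ does not change the law of this list. Independently of the list, the item has relative rank $r$ with probability
\begin{equation}\label{rr}
\binom{i-1}{r-1}t^{r-1}(1-t)^{i-r}.
\end{equation}
The sum of (\ref{rr}) over all $i$ is $1/t$, and the sum over $i\le k$ is $\prob(N_t\ge r)/t$.

An item of relative rank above $k$ is not among the $k$ best. We therefore describe a strategy, possibly randomised, by a predictable set of acceptable relative ranks in $\{1,\dots,k\}$. The size $\psi(t)$ of this set is the {\it control}. If the set is always $\{1,\dots,\psi(t)\}$ we speak of a {\it threshold} strategy.

Let $L(t)$ be the number of selections by time $t$, and $M(t)$ the remaining quota. Unless stated otherwise $M(0)=k$, and we require $\psi(t)=0$ when $M(t-)=0$. A {\it miss} is a rejection of one of the $k$ best items, and the {\it regret} is the expected number of misses. By (\ref{rr}), $L$ jumps at rate $\psi(t)/t$. Misses occur at rate $t^{-1}\sum\prob(N_t\ge r)$, the sum being over the unacceptable ranks. When $\psi(t)=r$ this rate is at least $t^{-1}\E(N_t-r)_+$, with equality for threshold strategies.

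\subsection{The optimality equation}

For real $p$ define
$$H_t(p):=\frac1t\min_{0\le r\le k}\{\E(N_t-r)_++pr\},$$
$$\Delta_t(r,p):=\frac1t\{\E(N_t-r)_++pr\}-H_t(p)\ge0 .$$
The function $H_t$ is nondecreasing with Lipschitz constant $k/t$, and $H_t(0)=0$, $H_t(1)=k$. For $p\in[0,1]$ the minimum may be taken over all integers, so $H_t(p)=kp+I_t(p)/t$ with
\begin{equation}\label{I}
I_t(p):=\min_{r\in\mathbb Z}\{\E(N_t-r)_++p(r-kt)\}=\int_{1-p}^1(q_t(u)-kt)\dd u .
\end{equation}
Here $q_t$ is the quantile function of $N_t$, and the minimum is attained at a $(1-p)$-quantile. In particular $0\le I_t(p)\le\sigma/2$ and $I_t(1/2)=\frac12\min_r\E|N_t-r|$.

For a sequence of functions $U_m(t)$, $m\ge0$, put
$$\G U_m:=U_m'+H_t(U_{m-1}-U_m),\qquad\text{where } U_{-1}:=U_0+1 .$$
Let $R_m$ be the unique solution on $(0,1]$ of the triangular system
\begin{equation}\label{DP}
\G R_m=0,\qquad R_m(1)=0,\qquad m\ge0 .
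\end{equation}
Then $R_0(t)=k(1-t)$. Write $p_m:=R_{m-1}-R_m$, so $p_0=1$.

\begin{lemma}\label{birth}
There are nonnegative integer random variables $Q_t$, stochastically smaller than $\Pi_{k\log(1/t)}$, such that
$$p_m(t)=\prob(Q_t\ge m),\qquad \E Q_t=k(1-t),\qquad R_m(t)=\E(Q_t-m)_+ .$$
\end{lemma}
\begin{proof}
For $m\ge1$ we have $p_m(1)=0$ and
\begin{equation}\label{pm}
-p_m'=H_t(p_{m-1})-H_t(p_m)=c_m(t)(p_{m-1}-p_m)
\end{equation}
with some $0\le c_m(t)\le k/t$. In reverse time these are the equations for the tail probabilities of a pure birth process that starts from $0$ and moves from $m-1$ to $m$ at rate $c_m$. The bound on the rates gives the Poisson domination, which allows termwise summation. Summing (\ref{pm}) gives $\E Q_t=k(1-t)$. The last formula follows from $R_m=R_0-p_1-\dots-p_m$.
\end{proof}

Hence $0\le -R_m'\le k$, and $R_m$ extends continuously to $t=0$. For continuously differentiable $U_m$ and $0<t'<t''\le1$, Dynkin's formula gives
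\begin{multline}\label{dynkin}
\E\{\text{misses in }(t',t'']\}+\E U_{M(t'')}(t'')-\E U_{M(t')}(t')\\
\ge\E\int_{t'}^{t''}\{\G U_M+\Delta_t(\psi,U_{M-1}-U_M)\}\dd t ,
\end{multline}
with equality for threshold strategies. Take $U=R$ and $t''=1$. It follows that the expected number of misses after $t'$ is at least $\E R_{M(t')}(t')$. Letting $t'\to0$,
\begin{equation}\label{excess}
\text{regret}\ \ge R_{M(0)}(0)+\E\int_0^1\Delta_t(\psi,p_M)\dd t .
\end{equation}
The threshold strategy with $\Delta_t(\psi,p_M)=0$ attains these bounds. So $R_m(t)$ is the least expected number of misses after time $t$ with quota $m$, and $v_k=k-R_k(0)$.

\begin{lemma}\label{compare}
Let $0<t'<t''\le1$, let $U_m\in C^1[t',t'']$, and let $e(t)\ge0$ be continuous. Suppose that $\G U_m\le e$ for $m\ge1$, and that $R_m(t)\le U_m(t)+\epsilon$ whenever $m=0$ or $t=t''$. Then for all $m$ and $t\in[t',t'']$
$$R_m(t)\le U_m(t)+\epsilon+\int_t^{t''}e(u)\dd u .$$
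The statement remains true with these three inequalities reversed and $e,\epsilon$ replaced by $-e,-\epsilon$.
\end{lemma}
\begin{proof}
Let $d_m$ be the right side minus the left. Since $H_t$ is monotone and Lipschitz, $-d_m'\ge c_m(t)(d_{m-1}-d_m)$ with some $0\le c_m\le k/t$. As $d_0\ge0$ and $d_m(t'')\ge0$, induction gives $d_m\ge0$. The reverse case is the same.
\end{proof}

\subsection{From ranks to weights}

We recall the reduction from \cite{BJS}. By (\ref{rr}), a threshold strategy selects item $i$ with probability
\begin{equation}\label{pi}
\pi_i=\int_0^1\prob\bigl(1+{\rm Bin}(i-1,t)\le\psi(t)\bigr)\dd t,
\end{equation}
the binomial variable being independent of $\psi(t)$. This is nonincreasing in $i$. For weights $\omega_1\ge\omega_2\ge\dots\ge 0$, Chebyshev's sum inequality gives $\sum_{i\le k}\omega_i\pi_i\ge k^{-1}\sum_{i\le k}\omega_i\sum_{i\le k}\pi_i$. So a threshold strategy has competitive ratio $1-\text{regret}/k$. Weights close to $1$ for $i\le k$ and close to $0$ otherwise show that no ordinal strategy guarantees more than $v_k/k$ for all $n$. Therefore
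$$\rho_k=v_k/k=1-R_k(0)/k .$$

\section{Generators}

We start with a formal calculation, which serves only to find the right test function. Normalise the selection process and the control by
$$\tL(t):=\frac{L(t)-kt}{\sqrt k},\qquad \psi=kt-\sigma y .$$
The generator of $\tL$, with time included in the state, is
$$f_t-\sqrt k f_x+(k-\sqrt k\,\alpha y)\{f(t,x+k^{-1/2})-f(t,x)\}\ \longrightarrow\ f_t-\alpha yf_x+\tfrac12f_{xx}.$$
The rate of misses is about $\sqrt k\,\alpha\Psi(y)$. So the limit form of (\ref{DP}) is
$$f_t+\tfrac12f_{xx}+\alpha\min_y\{\Psi(y)-yf_x\}=0,\qquad f(1,x)=x_+ .$$
Try $f=s(t)\Psi(z)$ with $z=x/s(t)$. Then $f_x=\Phi(z)$, and the minimum equals $\varphi(z)$ and is attained at $y=z$. Also $f_t=s'\varphi(z)$ and $f_{xx}=\varphi(z)/s$. The factor $\varphi(z)$ cancels, leaving
\begin{equation}\label{ode}
-s'=\frac1{2s}+\alpha,\qquad s(1)=0 .
\end{equation}

\begin{lemma}\label{bessel}
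The formulas
\begin{equation}\label{param}
t=\frac{J_0^2(\zeta)}{J_0^2(\zeta)+J_1^2(\zeta)},\qquad
s=\zeta-\frac{J_0(\zeta)J_1(\zeta)}{J_0^2(\zeta)+J_1^2(\zeta)},\qquad 0\le\zeta\le j_0,
\end{equation}
define a continuous function $s$ on $[0,1]$ which solves {\rm(\ref{ode})} on $(0,1)$. It satisfies
\begin{equation}\label{sb}
\sqrt{1-t}\le s(t)\le\sqrt{1-t}+2(1-t)^{3/2},\qquad s(t)=j_0-2\sqrt t+O(t).
\end{equation}
\end{lemma}
\begin{proof}
Both Bessel functions are positive on $(0,j_0)$. Let $\vartheta=\arctan(J_1/J_0)$, so that $t=\cos^2\vartheta$ and $s=\zeta-\sin\vartheta\cos\vartheta$. From $J_0'=-J_1$ and $J_1'=J_0-J_1/\zeta$,
$$\frac{{\rm d}\vartheta}{{\rm d}\zeta}=1-\frac{\sin\vartheta\cos\vartheta}{\zeta}=\frac s\zeta .$$
The derivative is less than $1$, so $\vartheta<\zeta$ and hence $s>0$. Thus $\vartheta$ increases from $0$ to $\pi/2$, and $s(1)=0$, $s(0)=j_0$. Next,
$$\frac{{\rm d}s}{{\rm d}\vartheta}=\frac\zeta s-\cos2\vartheta=\frac{\sin\vartheta\cos\vartheta}{s}+2\sin^2\vartheta .$$
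Dividing by ${\rm d}t/{\rm d}\vartheta=-2\sin\vartheta\cos\vartheta$ gives (\ref{ode}), because $\alpha=\tan\vartheta$.

The lower bound follows from $-(s^2)'\ge1$. Substituting it in (\ref{ode}) and using $\int_t^1\alpha\le2(1-t)^{3/2}$ gives the upper bound. Integrating (\ref{ode}) from $0$ gives the last relation.
\end{proof}

From now on, for time $t$ and quota $m$, we write
$$S:=\sqrt k\,s(t),\qquad x:=k(1-t)-m,\qquad z:=x/S .$$
For $m=k-L(t)$ this gives $x=L(t)-kt$ and $z=\tL(t)/s(t)$. By the lemma,
\begin{equation}\label{S}
-S'=\frac k{2S}+\frac\sigma t,\qquad \sigma\le\sqrt{k(1-t)}\le S\le3\sqrt{k(1-t)},\qquad\frac\alpha s\le\frac1{\sqrt t}.
\end{equation}

\subsection{Normal approximation}

In this subsection $N$ is any binomial or Poisson variable, with mean $\mu$, variance $\sigma^2>0$ and third cumulant $6\beta\sigma^2$. Thus $\beta=(1-2t)/6$ for $N_t$, and $\beta=1/6$ in the Poisson case. We need an expansion of the classical Edgeworth type, uniform in all parameters.

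\begin{lemma}\label{edge}
For integer $r$ and $y=(\mu-r)/\sigma$,
$$\E(N-r)_+=\sigma\Psi(y)-\beta g(y)+O(1/\sigma),$$
with an absolute constant in the remainder.
\end{lemma}
\begin{proof}
Both $\E(N-r)_+$ and $\sigma\Psi(y)$ are within $\sigma$ of $(\mu-r)_+$, so we may assume $\sigma>1$. Let $\chi(\theta)=\E e^{{\rm i}\theta(N-\mu)}$ for $|\theta|\le\pi$, and $\chi(\theta)=0$ otherwise. Then $|\chi(\theta)|\le e^{-c\sigma^2\theta^2}$, and near zero $\log\chi(\theta)=-\sigma^2\theta^2/2-{\rm i}\beta\sigma^2\theta^3+O(\sigma^2\theta^4)$. Hence for all real $\theta$
\begin{equation}\label{cf}
\bigl|\chi(\theta)-e^{-\sigma^2\theta^2/2}(1-{\rm i}\beta\sigma^2\theta^3)\bigr|\le C(\sigma^2\theta^4+\sigma^4\theta^6)e^{-c\sigma^2\theta^2}.
\end{equation}
For integer $n$ we have $2\pi|n|=\int_{-\pi}^\pi(1-\cos n\theta)/(1-\cos\theta)\dd\theta$. The function $1/(1-\cos\theta)-2/\theta^2$ is bounded on $[-\pi,\pi]$, and its integral there is $4/\pi=\int_{|\theta|>\pi}2\theta^{-2}\dd\theta$. Since $\int|\chi|=O(1/\sigma)$, we obtain
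$$\E|N-r|=\frac1\pi\int_{\mathbb R}\frac{1-{\rm Re}\{e^{{\rm i}\theta\sigma y}\chi(\theta)\}}{\theta^2}\dd\theta+O(1/\sigma).$$
Replacing $\chi$ by its approximation in (\ref{cf}) costs $O(1/\sigma)$. The Gaussian part then gives $\sigma\E|y+\xi|=2\sigma\Psi(y)-\sigma y$. The cubic part gives $-(\beta/\pi)\int u\sin(uy)e^{-u^2/2}\dd u=-2\beta g(y)$. It remains to use $2n_+=|n|+n$.
\end{proof}

To minimise over $r$, introduce
$$D(y,w):=\Psi(y)-y\Phi(w)-\varphi(w)=\int_w^y(y-u)\varphi(u)\dd u .$$
With $d=|y-w|$ we have $0\le D\le d^2/2$. Keeping only the part of the integral within distance $1$ of an endpoint,
\begin{equation}\label{Dlow}
2D(y,w)\ge\varphi(|w|+1)\min(d^2,d),\qquad 2D(y,w)\ge\varphi(|y|+1)\min(d^2,1).
\end{equation}
Both $g(u)^2$ and $g'(u)^2$ are at most $C\varphi(|u|+2)$. Treating $d\le1$ and $d>1$ separately, we get $(g(y)-g(w))^2\le CD(y,w)$. Consequently, for $a>0$ and real $b$,
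\begin{equation}\label{Dg}
aD(y,w)-b\{g(y)-g(w)\}\ge-Cb^2/a .
\end{equation}
Lemma \ref{edge} can be written as
$$\E(N-r)_++\Phi(w)(r-\mu)=\sigma\varphi(w)+\sigma D(y,w)-\beta g(y)+O(1/\sigma).$$
Bound this below by (\ref{Dg}), and above by choosing $r$ with $|y-w|\le1/\sigma$. Uniformly in $w$,
\begin{equation}\label{Iexp}
\min_{r\in\mathbb Z}\{\E(N-r)_++\Phi(w)(r-\mu)\}=\sigma\varphi(w)-\beta g(w)+O(1/\sigma).
\end{equation}
For $N=N_t$ the left side is $I_t(\Phi(w))$. Subtracting, we find for $\sigma\ge1/2$
\begin{equation}\label{Delta}
t\,\Delta_t(r,\Phi(w))=\sigma D(y,w)+O(1).
\end{equation}
In the Poisson case with $w=0$, (\ref{Iexp}) reads $\kappa(\lambda)=\sqrt{\lambda/(2\pi)}+O(\lambda^{-1/2})$. Together with $0\le\kappa(\lambda)\le\lambda/2$, this shows that the integral (\ref{cstar}) converges.

\subsection{The principal term}

Let $V_m(t):=S\Psi(z)$, and consider $1/(2k)\le t\le1-1/(2k)$, where $\sigma\ge1/2$. By Taylor's formula,
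$$V_{m-1}-V_m=\Phi(w)=\Phi(z)+\frac{\varphi(z)}{2S}+O(S^{-2})$$
for some $w\in[z,z+1/S]$. Also $V_m'=S'\varphi(z)-k\Phi(z)$. By (\ref{Iexp}), $I_t(\Phi(w))=\sigma\varphi(z)+O(1)$. The principal terms cancel by (\ref{S}), and
\begin{equation}\label{GV}
\G V_m=O\left(\frac1t+\frac1{1-t}\right),\qquad m\ge1 .
\end{equation}
For $m=0$ we use $\Psi(-z)\le C/z$, $z>0$, to get $0\le V_0-R_0=S\Psi(-z)\le C$. On the two omitted time intervals both $R_m$ and $V_m$ vary by $O(1)$, and both tend to $0$ as $t\to1$. Lemma \ref{compare} gives
\begin{equation}\label{first}
R_m(t)=S\Psi(z)+O(\log k)\quad\text{uniformly in }m\ge0,\ t\in[0,1).
\end{equation}

\subsection{The linear strategy}

The minimiser $y=z$ suggests the following threshold strategy, which we call {\it linear}. While the quota lasts, accept an item arriving at time $t$ if its relative rank is at most $k$ and at most
\begin{equation}\label{linear}
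kt-\frac{\sqrt{t(1-t)}}{s(t)}\,\bigl(L(t-)-kt\bigr).
\end{equation}
No selection occurs before time $1/(2k)$, since (\ref{linear}) is at most $2kt$. Apply (\ref{dynkin}), now an equality, with $U=V$ on $[1/(2k),1-1/(2k)]$.

Suppose $M\ge1$. If the integer part of (\ref{linear}) lies in $[0,k]$, then $|y-w|\le2/\sigma$. Otherwise $\psi\in\{0,k\}$, $|y|\ge\sigma$, and $y$ lies between $0$ and $w$, so $D(y,w)\le\Psi(-|y|)\le C/\sigma$. In both cases (\ref{Delta}) gives $\Delta_t=O(1/t)$. If $M=0$, then $\Delta_t=0$ and
$$\G V_0=S'\varphi(z)+k\Phi(-z)\le k/z^2\le9/(1-t).$$
With (\ref{GV}) we conclude that the regret of the linear strategy is at most
\begin{equation}\label{linreg}
j_0\sqrt{k/(2\pi)}+O(\log k).
\end{equation}

\section{The constant term: end of the proof}

The logarithm in (\ref{first}) comes from the poles in (\ref{GV}). To remove it we cut the time interval at
$$t_0:=k^{-2/3},\qquad t_1:=1-k^{-1/2}.$$
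Between the cuts we correct $V$ for skewness. On the end pieces we compare with processes that have independent increments.

\subsection{A correction for skewness}

Let $\beta=(1-2t)/6$, and let $b$ solve on $[t_0,t_1]$ the linear equation
\begin{equation}\label{b}
b'=\frac{b-1/6}{s^2}-\frac\alpha{2s}-\frac\beta t,\qquad b(t_1)=\frac16 .
\end{equation}
In reverse time the first term pulls $b$ towards $1/6$. Hence
$$|b(t)-1/6|\le\int_t^{t_1}\left(\frac1{2\sqrt u}+\frac1{6u}\right){\rm d}u=O(\log k).$$
Define $U_m(t):=S\Psi(z)-b(t)g(z)$.

\begin{lemma}\label{residual}
Uniformly in $m\ge1$ and $t\in[t_0,t_1]$ we have $\G U_m=\tO(k/\sigma^3)$.
\end{lemma}
\begin{proof}
Write $p=U_{m-1}-U_m$, and note that $S\ge k^{1/4}$. If $|z|>\log k$, the pair $(p,-U_m')$ equals $(1,k)$ or $(0,0)$ up to errors smaller than any power of $1/k$. The claim then follows from $H_t(1)=k$, $H_t(0)=0$ and the Lipschitz property.

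Let $|z|\le\log k$, and omit the argument $z$ in $\varphi,\Phi,g$. We use
$$\varphi'=-g,\qquad g'=(1-z^2)\varphi,\qquad g''=(z^2-3)g .$$
The $x$-derivative of $S\Psi-bg$ is $P:=\Phi-bg'/S$. By (\ref{S}),
\begin{equation}\label{one}
-U_m'=kP+\left(\frac k{2S}+\frac\sigma t\right)\left(\varphi+\frac{b(1-z^2)g}{S}\right)+b'g .
\end{equation}
Passing from $m$ to $m-1$ adds $1$ to $x$, so Taylor's formula gives
\begin{equation}\label{two}
p=P+\frac\varphi{2S}-\frac g{S^2}\left(\frac16+\frac{b(z^2-3)}2\right)+\tO\left(\frac\varphi{S^3}\right).
\end{equation}
In particular $p=\Phi+\varphi\cdot\{\eta/S+\tO(S^{-2})\}$, where $\eta=\frac12-b(1-z^2)$. For $\delta=\tO(1/S)$ we have $\Phi(z+\delta)=\Phi+\varphi\cdot\{\delta+\tO(\delta^2)\}$. Therefore $p=\Phi(w)$ with $w=z+\eta/S+\tO(S^{-2})$. By (\ref{Iexp}) and $S\ge\sigma$,
\begin{equation}\label{three}
I_t(p)=\sigma\varphi-\frac{\sigma\eta g}S-\beta g+\tO(1/\sigma).
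\end{equation}
Substitute (\ref{one})--(\ref{three}) in $\G U_m=U_m'+kp+I_t(p)/t$. The terms with $P$, $\varphi$ and $z^2g$ cancel, and
$$\G U_m=g\cdot\left\{\frac{k(b-1/6)}{S^2}-\frac\sigma{2tS}-\frac\beta t-b'\right\}+\tO\left(\frac k{S^3}+\frac1{t\sigma}\right).$$
The braces vanish by (\ref{b}), and each of $k/S^3$, $1/(t\sigma)$ is at most $k/\sigma^3$.
\end{proof}

\subsection{The regret near termination}

The functions $\E(\Pi_{k(1-t)}-m)_+$ solve (\ref{DP}) with $kp$ in place of $H_t(p)$, and their differences lie in $[0,1]$. Since $0\le I_t\le\sigma/2$, Lemma \ref{compare} shows that at time $t_1$ they differ from $R_m$ by at most $\int_{t_1}^1\sigma/(2t)\dd t=O(k^{-1/4})$.

The Poisson variable at $t_1$ has standard deviation $k^{1/4}$, while $S(t_1)=k^{1/4}+O(k^{-1/4})$ by (\ref{sb}). The $S$-derivative of $S\Psi(x/S)-g(x/S)/6$ is bounded for $S\ge1$. So Lemma \ref{edge} gives
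$$R_m(t_1)=U_m(t_1)+O(k^{-1/4})$$
uniformly in $m$.

For $m=0$ and $t\le t_1$ we have $z\ge k^{1/4}/3$, so $U_0-R_0=S\Psi(-z)-bg(z)$ is smaller than any power of $1/k$. Finally, $\int_{t_0}^{t_1}k\sigma^{-3}\dd t=O(k^{-1/6})$. Lemmas \ref{compare} and \ref{residual} yield
\begin{equation}\label{second}
R_m(t)=S\Psi(z)-b(t)g(z)+\tO(k^{-1/6})\quad\text{uniformly in }m\ge0,\ t\in[t_0,t_1].
\end{equation}

\subsection{Minorant}

Put $S_0:=S(t_0)$, which is of order $\sqrt k$. We have $S\Psi(z)=S\varphi(0)+x/2+SD(z,0)$. So (\ref{second}), (\ref{Dg}) and the bounds $D(z,0)\le z^2/2$, $|g(z)|\le|z|$ give
\begin{equation}\label{cut}
-\epsilon\le R_m(t_0)-S_0\varphi(0)-\frac x2\le\frac{Cx^2}{S_0}+\epsilon,\qquad\epsilon=\tO(k^{-1/6}).
\end{equation}
For $t\le t_0$ define
$$K(t):=\int_t^{t_0}I_u(1/2)\,\frac{{\rm d}u}u\le\sqrt{kt_0},\qquad
R^\downarrow_m(t):=S_0\varphi(0)+K(t)+\frac{k(1-t)-m}2 .$$
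Consecutive differences of $R^\downarrow$ equal $1/2$, so $\G R^\downarrow_m=0$ for $m\ge1$. For large $k$ we have $R_0^\downarrow\le R_0$ on $[0,t_0]$. Lemma \ref{compare} and (\ref{cut}) now give
\begin{equation}\label{lower}
R_k(0)\ge S_0\varphi(0)+K(0)-\epsilon .
\end{equation}

\subsection{Majorant}

Until $t_0$, and while the quota lasts, use the threshold $\psi(t)$ equal to the smallest median of $N_t$. Then continue optimally.

The number $Z$ of items that pass this threshold by time $t_0$ is Poisson with mean $\Lambda=\int_0^{t_0}\psi(t)\dd t/t$. A median is within one standard deviation of the mean, so $|\Lambda-kt_0|\le2\sqrt{kt_0}$ and $\E(Z-kt_0)^2=O(k^{1/3})$. Running out of quota before $t_0$ adds at most $k\,\prob(Z\ge k)=O(k^{-2/3})$ expected misses in $[0,t_0]$. Apart from this, since the median attains the minimum in (\ref{I}) for $p=1/2$, the expected number of such misses is
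$$\int_0^{t_0}\E(N_t-\psi(t))_+\frac{{\rm d}t}t=K(0)-\frac{\Lambda-kt_0}2 .$$
At time $t_0$ we have $x=\min(Z,k)-kt_0$. Hence $\E x\le\Lambda-kt_0$ and $\E x^2/S_0=O(k^{-1/6})$. Adding the upper bound in (\ref{cut}),
\begin{equation}\label{upper}
R_k(0)\le S_0\varphi(0)+K(0)+\tO(k^{-1/6}).
\end{equation}

\section{Main result}

It remains to evaluate the common part of (\ref{lower}) and (\ref{upper}). Coupling each Bernoulli summand with a Poisson variable gives $\E|N_t-\Pi_{kt}|\le kt^2$, so $|I_t(1/2)-\kappa(kt)|\le kt^2$. Therefore
$$K(0)=\int_0^{kt_0}\kappa(\lambda)\frac{{\rm d}\lambda}\lambda+O(kt_0^2)=2\varphi(0)\sqrt{kt_0}-c_*+O(k^{-1/6}).$$
By (\ref{sb}), $S_0=j_0\sqrt k-2\sqrt{kt_0}+O(k^{-1/6})$, and the terms with $\sqrt{kt_0}$ cancel. Together with (\ref{linreg}) and (\ref{first}), this proves the following.

\begin{thm}\label{main}
The optimal ordinal competitive ratio is $\rho_k=v_k/k$, where
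$$v_k=k-j_0\sqrt{\frac k{2\pi}}+c_*+\tO(k^{-1/6}),\qquad k\to\infty .$$
The linear strategy {\rm(\ref{linear})} has competitive ratio $1-j_0/\sqrt{2\pi k}+O(k^{-1}\log k)$. If $m$ selections are allowed, the maximal expected number of selections among the $k$ best is, uniformly in $m$,
$$k-j_0\sqrt k\ \Psi\left(\frac{k-m}{j_0\sqrt k}\right)+O(\log k).$$
\end{thm}

As a numerical check, for $k=3$ and $4$ the three terms of (\ref{exp}) give about $0.57$ and $0.61$. The values obtained from the linear program of \cite{BJS} with $n=100$, as reported in \cite{AL}, are $0.565$ and $0.612$.

\section{Convergence to diffusion}

Let $W$ be a standard Brownian motion, and let
\begin{equation}\label{sde}
{\rm d}Y(t)=-\frac{\alpha(t)}{s(t)}\,Y(t)\dd t+{\rm d}W(t),\qquad Y(0)=0 .
\end{equation}
In the parametrisation (\ref{param}), the function $A(t):=J_0^2(\zeta)+J_1^2(\zeta)$ satisfies $A'/A=\alpha/s$. So $Y$ is the Gaussian process $Y(t)=A(t)^{-1}\int_0^tA(u)\dd W(u)$.

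\begin{thm}\label{fclt}
For any sequence of ordinal strategies with regret $j_0\sqrt{k/(2\pi)}+o(\sqrt k)$, the processes $\tL$ converge weakly to $Y$ in the Skorokhod space on $[0,1-h]$, for every $h\in(0,1)$.
\end{thm}
\begin{proof}
Let $y=(kt-\psi)/\sigma$ and $z=\tL/s$. Let $W_k$ be the compensated process $L$ divided by $\sqrt k$. Then
\begin{equation}\label{dec}
\tL(t)=-\int_0^t\frac\alpha s\,\tL\dd u+W_k(t)+\int_0^t\alpha(z-y)\dd u,
\end{equation}
and $\langle W_k\rangle_t=t-k^{-1/2}\int_0^t\alpha y\dd u$. Fix $B>0$, and let $\tau$ be the first time when $|\tL|>B$, capped at $1-h$. We claim that
\begin{equation}\label{claim}
\E\int_0^\tau\alpha|y-z|\dd t\to0 .
\end{equation}

The regret is at least $\E R_{M(t_0)}(t_0)$, so the lower bound in (\ref{cut}) gives $\E L(t_0)=o(\sqrt k)$. Both $\E\int_0^{t_0}\alpha|y|$ and $\E\int_0^{t_0}\alpha|z|$ are at most $Ck^{-1/2}(kt_0+\E L(t_0))$. This disposes of the interval $[0,t_0]$.

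For $t_0<t<\tau$ the variable $z$ is bounded, and $M\ge1$ for large $k$. By (\ref{second}), $p_M=\Phi(w)$ with $w=z+o(1)$ uniformly. From (\ref{excess}) and (\ref{Delta}),
$$\E\int_{t_0\wedge\tau}^\tau\alpha D(y,w)\dd t\to0 .$$
By (\ref{Dlow}), for each $\delta\in(0,1]$ we have $|y-w|\le\delta+2D(y,w)/\{\delta\varphi(|w|+1)\}$. Since $\alpha$ is integrable, (\ref{claim}) follows.

As $\int_0^1\alpha/s\le2$, Gr\"onwall's and Doob's inequalities applied to (\ref{dec}) give $\E\sup_{t\le\tau}|\tL|\le2e^2+o(1)$. Hence $\limsup_k\prob(\tau<1-h)\le2e^2/B$. Since $B$ is arbitrary, the last term of (\ref{dec}) tends to zero and $\langle W_k\rangle_t\to t$, uniformly on $[0,1-h]$ in probability. The jumps of $W_k$ equal $k^{-1/2}$, so $W_k\Rightarrow W$ by the martingale central limit theorem (\cite{EK}, Theorem 7.1.4). The solution of the linear equation (\ref{dec}) depends continuously on its input, which completes the proof.
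\end{proof}

For increasing subsequences the drift has a pole at $t=1$ and the running maximum converges to a Brownian bridge \cite{GS}. Here the drift coefficient stays bounded near $t=1$, and $Y(1)$ is a nondegenerate centred normal variable. Since $\tL(1)\le0$, the convergence does not extend to $[0,1]$.

\section{A bound for every $k$}

The function $s$ also gives an estimate with no remainder term.

\begin{thm}\label{allk}
For all $k\ge1$,
$$\rho_k\ge1-\frac{j_0}{2\sqrt k}>1-\frac{1.21}{\sqrt k}.$$
\end{thm}
\begin{proof}
Let $T(t)$ be the standard deviation of the variable $Q_t$ in Lemma \ref{birth}. Multiply (\ref{pm}) by $2m-1$ and sum by parts to get $-(\E Q_t^2)'=k+2\sum_{m\ge1}H_t(p_m)$. Since $\E Q_t=k(1-t)$, this becomes
$$-(T^2)'=k+\frac2t\sum_{m\ge1}I_t(p_m).$$
By (\ref{I}) the sum equals $\int_0^1(q_t(u)-kt)\sum_{m\ge1}1(u>1-p_m)\dd u$. The inner sum is the quantile function of $Q_t$. So the integral is the covariance of $N_t$ and $Q_t$ under the quantile coupling, and is at most $\sigma T$. Comparing with (\ref{S}),
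$$-(T^2-S^2)'\le\frac{2\sigma}{t\,(T+S)}\,(T^2-S^2).$$
The coefficient lies between $0$ and $2/\sqrt t$, and $T(1)=S(1)=0$. Gr\"onwall's inequality gives $T\le S\le j_0\sqrt k$. Finally,
$$R_k(t)=\E(Q_t-k)_+\le\tfrac12\E|Q_t-\E Q_t|\le\tfrac12j_0\sqrt k,$$
and we let $t\to0$.
\end{proof}

\section{Observable weights}

The linear strategy performs worst when the weights drop sharply near rank $k$. An observer who sees the weights can detect such a drop. Write $c_0:=j_0/\sqrt{2\pi}$.

\begin{thm}\label{cardinal}
There is a constant $c_1<c_0$ such that, for all large $k$, some strategy that observes the weights has competitive ratio at least $1-c_1/\sqrt k$ for all $n$.
\end{thm}
\begin{proof}
Let the weights be $\omega_1\ge\omega_2\ge\dots$, eventually zero, with ties broken in a fixed way. For the analysis, scale them so that $\omega_1+\dots+\omega_k=k$. Put
$$\mu_i:=(\omega_i-\omega_{i+1})\frac{i\wedge k}k,\qquad
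\ell_i:=\sqrt k\left(1-\frac{\pi_1+\dots+\pi_i}{i\wedge k}\right)\ge0,$$
where $\pi_i$ is the probability of selecting item $i$. Then $\sum\mu_i=1$, and the ratio achieved is $1-k^{-1/2}\sum\mu_i\ell_i$. We shall mix two strategies. Let $d=\lceil\delta\sqrt k\rceil$, with $\delta\in(0,1/10]$ to be chosen. All estimates below are uniform in the weights.

{\it The linear strategy.} Here $\ell_k\to c_0$. As $\pi_i$ is nonincreasing, $\ell_i$ is nondecreasing for $i\le k$ and nonincreasing for $i\ge k$. By (\ref{pi}) and Theorem \ref{fclt},
$$\pi_{k\pm d}\to\int_0^1\E\,\Phi\left(-\frac{Y(t)}{s(t)}\mp\frac\delta{\alpha(t)}\right){\rm d}t\in(0,1).$$
Also $\ell_{k+d}\le\ell_k-\delta\pi_{k+d}$ and $\ell_{k-d}\le\ell_k-\delta(1-\pi_{k-d})+o(1)$. So there is $\eta=\eta(\delta)>0$ such that
\begin{equation}\label{lin2}
\sum\mu_i\ell_i\le c_0-\eta\sum_{|i-k|\ge d}\mu_i+o(1).
\end{equation}

{\it The gap strategy.} Fix $B\ge2$. Follow the linear strategy until time $1/2$. Then count the items seen whose weight exceeds one eighth of the weight of the $\lceil k/4\rceil$th best item seen. Let $r$ be the integer in $[k/2-B\sqrt k,\,k/2+B\sqrt k]$ closest to this count. From then on, while the quota lasts, accept every item better than the $r$th best of the first half.

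Let $\Gamma$ be the absolute rank of this reference item. It lies between the two negative binomial variables that correspond to the extreme values of $r$, so $\E(\Gamma-k)^2\le CB^2k$. Let $M=M(1/2)$, and let $N$ be the number of the $k$ best items arriving after time $1/2$. Then $N$ is binomial with parameters $k,1/2$ and is independent of $M$. The number of acceptable items in the second half is $N':=\Gamma-r\le N+(\Gamma-k)_+$. Hence the number of misses in the second half is at most
\begin{equation}\label{half}
(k-\Gamma)_++(N'-M)_+\le|\Gamma-k|+(N-M)_+ .
\end{equation}
For the linear strategy the expected number of such misses is at least $\E R_M(1/2)$, which is therefore $O(\sqrt k)$. By (\ref{first}), Lemma \ref{edge} and Theorem \ref{fclt},
$$\frac{\E R_M(1/2)-\E(N-M)_+}{\sqrt k}\to\gamma:=\E\left\{s\Psi(Y/s)-\tfrac12\Psi(2Y)\right\},$$
with $s$ and $Y$ evaluated at $t=1/2$. The expression in braces is bounded and positive, because $s(1/2)>1/2$ and the $s$-derivative of $s\Psi(Y/s)$ is $\varphi(Y/s)$. Thus $\gamma>0$, and for the gap strategy
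\begin{equation}\label{gapk}
\ell_k\le c_0-\gamma+k^{-1/2}\,\E|\Gamma-k|+o(1).
\end{equation}

Next, $\ell_i\le C_B$ for all $i$, with a constant depending only on $B$. It suffices to consider $i\le k$. An item can be lost in three ways: by rejection in the first half, by being worse than item $\Gamma$, or by being acceptable in the second half and finding the quota exhausted. The probabilities of the first two events are nondecreasing in the rank of the item, and sum to $O(\sqrt k)$ over the $k$ best. So their averages over the $i$ best are $O(k^{-1/2})$. The $N'$ acceptable items come in random order, so the third event has probability at most
$$\prob(N'<k/4)+\frac4k\,\E(N'-M)_+=O(k^{-1/2}),$$
by Chebyshev's inequality and (\ref{half}).

Call the weights {\it steep} if $\sum_{|i-k|\ge d}\mu_i\le\delta$. In that case $\omega_{k+d}\le\delta$ and $\omega_{k-d}\ge1-\delta$. With probability tending to $1$, the $\lceil k/4\rceil$th best item seen has absolute rank in $[k/4,k-d]$, hence weight in $[1-\delta,4]$. One eighth of this weight lies strictly between $\omega_{k+d}$ and $\omega_{k-d}$. If moreover $|N-k/2|\le(B-1)\sqrt k$, then $r$ equals the count itself, and $\Gamma$ lies between $k+d$ and the largest rank not exceeding $k-d$ that was seen in the first half. Hoeffding's and the Cauchy--Schwarz inequalities handle the complementary event, and we get
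$$k^{-1/2}\,\E|\Gamma-k|\le\delta+CBe^{-(B-1)^2}+o(1).$$
Choose $B$ so that $CBe^{-(B-1)^2}<\gamma/4$, and then $\delta$ so that $\delta(1+C_B)<\gamma/4$. For $|i-k|<d$ we have $\ell_i\le\ell_kk/(k-d)$. So (\ref{gapk}) gives, for steep weights,
\begin{equation}\label{gap2}
\sum\mu_i\ell_i\le c_0-\gamma/2+o(1).
\end{equation}

{\it The mixture.} Use the gap strategy with probability $\varepsilon:=\min\{1,\delta\eta/(2C_B)\}$, and the linear strategy otherwise. For steep weights, (\ref{lin2}) and (\ref{gap2}) give $\sum\mu_i\ell_i\le c_0-\varepsilon\gamma/2+o(1)$. For all other weights, (\ref{lin2}) and $\ell_i\le C_B$ give $\sum\mu_i\ell_i\le c_0-\delta\eta/2+o(1)$.
\end{proof}

\end{document}
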